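\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\td}{\widetilde{\partial}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Symmetric gradients on convex and rough domains]{Global regularity for nonlinear systems with symmetric gradients on convex and rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the natural second order regularity up to the boundary for the symmetric $p$-Laplace system with Dirichlet conditions, and for its Orlicz versions, under a one-sided condition on the curvature. For every $p\in(1,\infty)$ this covers convex $C^1$-domains and $C^{1,\alpha}$-domains with $\alpha>\frac12$. Arbitrary bounded convex domains are covered for $\frac43\le p\le3$ in dimensions two and three, and for an explicit range in higher dimensions. The right hand side may lie in the critical space, which is $W^{1-2/p,p'}$ for $p>2$. Examples show that this space and the exponent $\frac12$ are sharp.
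\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. This paper is about the regularity up to the boundary for the Dirichlet problem
\begin{equation}\label{eq:system}
\begin{aligned}
-\Div\big((\delta+|\eps u|)^{p-2}\eps u\big)&=f&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $1<p<\infty$, $\delta\ge0$, and $\eps u=\frac12(\nabla u+(\nabla u)^T)$ is the symmetric gradient of $u:\Omega\to\R^n$. Such problems occur in plasticity \cite{FS00}. The solution minimizes $\int_\Omega\phi(|\eps u|)-f\cdot u\dd x$ with
\begin{equation}\label{eq:power}
\phi(t)=\int_0^t(\delta+s)^{p-2}s\dd s.
\end{equation}
Its regularity is described through the fields
\[
A(\eps u)=(\delta+|\eps u|)^{p-2}\eps u,\qquad V(\eps u)=(\delta+|\eps u|)^{\frac{p-2}2}\eps u .
\]
The property $V(\eps u)\in W^{1,2}(\Omega)$, known as \emph{natural regularity}, is the nonlinear counterpart of $u\in W^{2,2}(\Omega)$. We ask which domains and which data guarantee it.

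We first recall what is known for the full gradient. For the Laplacian, $W^{2,2}$-regularity holds on convex domains \cite{Kad64,Gri85}. It also holds on $C^{1,\omega}$-domains whose modulus of continuity satisfies
\begin{equation}\label{eq:omega}
\int_0^1\frac{\omega(r)^2}{r^2}\dd r<\infty,
\end{equation}
and this condition is sharp, see Maz'ya and Shaposhnikova \cite[Chapter~14]{MS09}. For the $p$-Laplace system with $p$ not too close to $1$, second order estimates on convex domains, and under capacitary conditions on the curvature, are proved in \cite{CM19,BCDM22}. Concerning the data, Brasco and Santambrogio \cite{BS18} showed for the scalar equation with $p>2$ that $f\in W^{s,p'}$ implies interior natural regularity if $s>1-\frac2p$, but not if $s<1-\frac2p$.

For symmetric gradients, natural regularity up to a flat boundary is due to Seregin and Shilkin \cite{SS97}, for $p\le2$ and $\delta>0$. Berselli and R\r{u}\v{z}i\v{c}ka treated $C^{2,1}$-domains for $p\le2$, $\delta\ge0$, $f\in L^{p'}(\Omega)$ in \cite{BR20}, and for $p>2$, $\delta>0$ in \cite{BR22}. The closest result to ours is that of Behn and Diening \cite{BD23}. It covers all $p$ and $\delta$, as well as Orlicz growth, and requires $\partial\Omega\in C^{2,1}$ and $f\in W^{1,p'}_0(\Omega)$. The more recent papers \cite{BCDP,ISSV26} establish interior estimates, in particular for $A(\eps u)$, in restricted ranges of $p$. We know of no earlier result for \eqref{eq:system} with $p\ne2$ on general convex domains.

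To state our result for power growth, put
\[
p_n\coloneqq2+\min\Big\{1,\sqrt{\tfrac2{n-1}}\Big\},\qquad q_p\coloneqq\frac{np'}{n+p'-2},
\]
so that $p_2=p_3=3$, and
\[
X_p\coloneqq\begin{cases}W^{1-\frac2p,p'}(\Omega)&\text{if }p>2,\\ L^{q_p}(\Omega)&\text{if }p\le2.\end{cases}
\]
There is one exception: if $n=2$ and $p<2$, then $q_p=2$, and we let $X_p\coloneqq L^q(\Omega)$ with any fixed $q>2$. Moduli of continuity are always taken to be concave.

\begin{theorem}\label{thm:p}
Let $1<p<\infty$ and $\delta\ge0$. Suppose that the bounded domain $\Omega$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\Omega$ is convex, and $\frac43\le p\le p_n$;
\item[(b)] $\Omega$ is convex and of class $C^1$;
\item[(c)] $\Omega$ is of class $C^{1,\omega}$ with \eqref{eq:omega}, for instance of class $C^{1,\alpha}$ with $\alpha>\frac12$.
\end{enumerate}
Then for every $f\in X_p$ the weak solution of \eqref{eq:system} satisfies $V(\eps u)\in W^{1,2}(\Omega)$ and
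\[
\|V(\eps u)\|_{W^{1,2}(\Omega)}^2\le c\begin{cases}\|f\|_{X_p}^{p'}&\text{if }p\ge2,\\ \|f\|_{X_p}^{p'}+\delta^{2-p}\|f\|_{X_p}^2&\text{if }p<2,\end{cases}
\]
with $c$ independent of $\delta$ and $f$.
\end{theorem}

Conditions (b) and (c) are instances of one condition, which asks for a small local Lipschitz constant and a weak lower bound on the curvature (Definition~\ref{def:adm}). The theorem holds in that generality. Its Orlicz version is Theorem~\ref{thm:orlicz}. Neither \eqref{eq:omega} nor the exponents in $X_p$ can be improved.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] If $\omega$ violates \eqref{eq:omega}, for instance if $\omega(r)=\sqrt r$, then there is a bounded $C^{1,\omega}$-domain such that $V(\eps u)\notin W^{1,2}(\Omega)$ for all $p$, all $\delta$ and all $f\in C_c^\infty(\Omega)$ with $\int_\Omega f\dd x\ne0$.
\item[(b)] Let $\delta=0$ and let $\Omega$ be any bounded domain. There is $f\in W^{-1,p'}(\Omega)$ with $V(\eps u)\notin W^{1,2}_{\mathrm{loc}}(\Omega)$ such that $f\in W^{s,p'}(\Omega)$ for all $s<1-\frac2p$ if $p>2$, and $f\in L^q(\Omega)$ for all $q<q_p$ if $p\le2$. If $n=2$ and $p<2$, one can take $f\in L^2(\Omega)$.
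\end{enumerate}
\end{theorem}

We do not claim that the range in Theorem~\ref{thm:p}(a) is optimal. Whether natural regularity holds on \emph{every} convex domain also for $p<\frac43$ and for $p>p_n$ is not decided here.

The difficulty on convex domains is the following. For the full gradient, multiplying the system by $\Delta u$ produces a boundary term that has the sign of the curvature. For symmetric gradients there is a further boundary term. It contains second derivatives of $u$, has no sign, and is present even if the boundary is flat. We use that $\nabla u$ has rank one on $\partial\Omega$ to rewrite such terms as volume integrals of Jacobians of truncated functions of $\nabla u$. These integrals can be absorbed, for all $p$ if the boundary is nearly flat, and by an explicit computation in case (a). No change of variables is applied to the system in these estimates, so only a lower bound on the curvature enters.

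Section~\ref{sec:main} contains the Orlicz setting, the class of domains and the general theorem. Section~\ref{sec:basic} lists standard facts on weak solutions. The regularity results are proved in Section~\ref{sec:global} and the examples are built in Section~\ref{sec:sharp}. Two auxiliary results are deferred to the appendix.

\section{Setting and main result}\label{sec:main}

We write $a\lesssim b$ for $a\le cb$, and $a\eqsim b$ if also $b\lesssim a$. Maximum and minimum are denoted by $\vee$ and $\wedge$, and $\mean{g}_U$ is the mean of $g$ over $U$. Repeated Latin indices are summed from $1$ to $n$ and repeated Greek indices from $1$ to $n-1$. We set $(\nabla u)_{ij}=\partial_ju_i$ and take divergences row by row. The Euclidean norm of a tensor is $|\cdot|$ and the operator norm of a matrix is $\|\cdot\|$. The identity
\begin{equation}\label{eq:second}
\partial_j\partial_ku_i=\partial_j\eps_{ik}u+\partial_k\eps_{ij}u-\partial_i\eps_{jk}u
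\end{equation}
gives $|\nabla^2u|\le3|\nabla\eps u|$. Finally, $\Pi_r(y)$ is the nearest point projection of a scalar, vector or matrix $y$ onto the closed ball of radius $r\ge0$ about $0$. It is jointly Lipschitz in $(r,y)$.

\subsection{Uniformly convex N-functions}

Fix numbers $1<p^-\le2\le p^+<\infty$. An N-function $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ is \emph{uniformly convex with bounds $p^\pm$} if
\[
p^-\le1+\frac{t\phi''(t)}{\phi'(t)}\le p^+\qquad\text{for all }t>0.
\]
Every N-function considered in \cite{BD23} has such bounds. For \eqref{eq:power} we take $p^-=p\wedge2$ and $p^+=p\vee2$. We set
\begin{gather*}
\mu(t)\coloneqq\frac{\phi'(t)}t,\qquad\theta(t)\coloneqq\frac{t\mu'(t)}{\mu(t)}\in[p^--2,p^+-2],\\
A(Q)\coloneqq\mu(|Q|)Q,\qquad V(Q)\coloneqq\sqrt{\mu(|Q|)}\,Q,
\end{gather*}
with $A(0)=V(0)=0$. If $p^+=2$, then $1/\mu$ is non-decreasing, and we extend it continuously to $t=0$.

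Both $\phi$ and its conjugate $\phi^*$ satisfy the $\Delta_2$-condition, and $st\le\lambda\phi(t)+c_\lambda\phi^*(s)$ for every $\lambda>0$. Moreover,
\begin{gather}
p^-\phi(t)\le\mu(t)t^2\le p^+\phi(t),\qquad\phi^*(\phi'(t))\eqsim\phi(t),\label{eq:phi}\\
(A(P)-A(Q)):(P-Q)\eqsim|V(P)-V(Q)|^2\eqsim\mu(|P|+|Q|)|P-Q|^2.\label{eq:mono}
\end{gather}
The constants depend on $\phi$ only through $p^\pm$; see \cite{DE08} and \cite[Appendix~A]{BD23}.

\subsection{Admissible domains}

Write $x=(x',x_n)$. Let $B_r'\subset\R^{n-1}$ be the ball of radius $r$ about $0$, let $Z_r\coloneqq B_r'\times(-r,r)$, and let
\[
[\psi]^2\coloneqq\int_{\R^{n-1}}\int_{\R^{n-1}}\frac{|\psi(x')-\psi(y')|^2}{|x'-y'|^n}\dd x'\dd y'
\]
be the squared $W^{1/2,2}$-seminorm.

\begin{definition}\label{def:adm}
Let $0<\kappa\le\frac12$. A bounded domain $\Omega$ is \emph{$\kappa$-admissible} if every boundary point is the origin of Cartesian coordinates in which $\Omega\cap Z_{2R}=\{x\in Z_{2R}:x_n>a(x')\}$ for some $R>0$ and some Lipschitz function $a$ on $B'_{2R}$ with $a(0)=0$, such that
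\begin{equation}\label{eq:adm}
|\nabla a|\le\kappa\qquad\text{and}\qquad\langle\partial_\alpha\partial_\beta a,\psi_\alpha\psi_\beta\rangle\ge-\kappa[\psi]^2
\end{equation}
for all $\psi\in C_c^\infty(B'_{2R};\R^{n-1})$.
\end{definition}

The second condition is automatic for convex $a$. In particular, sufficiently flat convex edges and vertices are allowed.

\begin{lemma}\label{lem:adm}
Bounded convex $C^1$-domains, and bounded $C^{1,\omega}$-domains with \eqref{eq:omega}, are $\kappa$-admissible for every $\kappa$.
\end{lemma}

\begin{proof}
Choose coordinates with $\nabla a(0)=0$. Then $|\nabla a|\le\kappa$ for small $R$, which settles the convex case. In the other case put $z\coloneqq\nabla a\circ\Pi_{2R}$ on $\R^{n-1}$. By \eqref{eq:omega}, $\int|z(x')-z(y')|^2|x'-y'|^{-n}\dd y'$ is bounded uniformly in $x'$ and in small $R$. Therefore
\[
[z\otimes\psi]\lesssim\|z\|_\infty[\psi]+\|\psi\|_{L^2}\lesssim\big(\omega(2R)+R^{1/2}\big)[\psi].
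\]
By Plancherel's theorem,
\[
|\langle\partial_\alpha\partial_\beta a,\psi_\alpha\psi_\beta\rangle|=\Big|\int z_\alpha\psi_\beta\partial_\beta\psi_\alpha+z_\alpha\psi_\alpha\partial_\beta\psi_\beta\dd x'\Big|\lesssim[z\otimes\psi][\psi].
\]
So \eqref{eq:adm} holds for small $R$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:orlicz}
There is $\kappa=\kappa(n,p^-,p^+)>0$ with the following property. Let $\phi$ be uniformly convex with bounds $p^\pm$, let $\Omega$ be a bounded domain, and assume one of the following:
\begin{enumerate}
\item[(H1)] $\Omega$ is $\kappa$-admissible;
\item[(H2)] $\Omega$ is convex, $p^-\ge\frac43$ and $p^+=2$;
\item[(H3)] $\Omega$ is convex, $p^-=2$ and $p^+\le p_n$.
\end{enumerate}
Then for every $f\in W^{1,\phi^*}(\Omega)$ the weak solution of
\begin{equation}\label{eq:orlicz}
-\Div A(\eps u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
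\end{equation}
satisfies $V(\eps u)\in W^{1,2}(\Omega)$ and
\begin{equation}\label{eq:main}
\|V(\eps u)\|^2_{W^{1,2}(\Omega)}\le c(\Omega,p^\pm)\int_\Omega\phi^*(|f|)+\phi^*(|\nabla f|)\dd x.
\end{equation}
If $p^+=2$, then $f\in L^{\phi^*}(\Omega)$ suffices and the term with $\nabla f$ can be dropped.
\end{theorem}

In contrast to \cite{BD23}, the function $f$ need not vanish on $\partial\Omega$.

\section{Basic facts on weak solutions}\label{sec:basic}

In this section $\Omega$ is a bounded Lipschitz domain.

\subsection{Korn and trace inequalities}

We use Korn's inequality in two forms, see \cite{DRS10}. Combined with Poincar\'e's inequality, the first reads
\begin{equation}\label{eq:korn}
\int_\Omega\phi(|v|)+\phi(|\nabla v|)\dd x\le c(\Omega,p^\pm)\int_\Omega\phi(|\eps v|)\dd x\qquad\text{for }v\in W_0^{1,\phi}(\Omega).
\end{equation}
The second holds for $1<q<\infty$ on every bi-Lipschitz image $U$ of a cube:
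\begin{equation}\label{eq:korn2}
\inf_{S=-S^T}\|\nabla v-S\|_{L^q(U)}\le c\|\eps v\|_{L^q(U)}\qquad\text{for }v\in W^{1,q}(U).
\end{equation}
Here $c$ depends only on $n$, $q$ and the bi-Lipschitz constant.

Let $\Sigma_h\coloneqq\{x\in\Omega:\dist(x,\partial\Omega)<h\}$. Integration along the $x_n$-lines in boundary charts gives, for small $h$,
\begin{equation}\label{eq:strip}
\frac1h\int_{\Sigma_h}|g|\dd x\le c(\Omega)\|g\|_{W^{1,1}(\Omega)}.
\end{equation}
By density, the left hand side tends to $0$ as $h\to0$ if $g\in W^{1,1}_0(\Omega)$.

\subsection{Weak solutions}

For $f\in(W^{1,\phi}_0(\Omega))^*$, problem \eqref{eq:orlicz} has exactly one weak solution $u\in W^{1,\phi}_0(\Omega)$. For $f\in L^{\phi^*}(\Omega)$, \eqref{eq:korn} yields
\begin{equation}\label{eq:energy}
\int_\Omega|V(\eps u)|^2\dd x=\int_\Omega f\cdot u\dd x\lesssim\int_\Omega\phi^*(|f|)\dd x.
\end{equation}
If $f_j\to f$ in $(W^{1,\phi}_0(\Omega))^*$, then the solutions $u_j$ are bounded in $W^{1,\phi}_0(\Omega)$, and by \eqref{eq:mono}
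\begin{equation}\label{eq:stable}
\|V(\eps u_j)-V(\eps u)\|_{L^2(\Omega)}^2\lesssim\langle f_j-f,u_j-u\rangle\to0.
\end{equation}
By Vitali's theorem this implies $\eps u_j\to\eps u$ in $L^\phi(\Omega)$.

\subsection{Systems with quadratic growth}\label{sec:regular}

We call a uniformly convex $\phi$ \emph{regular} if $\mu$ is smooth, and constant near $0$ and near $\infty$. Then $A$ and $V$ are smooth and bi-Lipschitz. For $u\in W^{2,2}$ we abbreviate
\[
t=|\eps u|,\qquad\mu=\mu(t),\qquad\theta=\theta(t),\qquad A=A(\eps u),\qquad V=V(\eps u).
\]
For each fixed $k$ the chain rule gives
\begin{equation}\label{eq:chain}
\begin{gathered}
\partial_kA:\partial_k\eps u=\mu\big(|\partial_k\eps u|^2+\theta(\partial_kt)^2\big)\ge(p^--1)\mu|\partial_k\eps u|^2,\\
|\partial_kA|\lesssim\mu|\partial_k\eps u|,\qquad|\partial_kV|^2\eqsim\mu|\partial_k\eps u|^2,
\end{gathered}
\end{equation}
with constants depending only on $p^\pm$.

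For regular $\phi$ and $f\in L^2$, a weak solution of $-\Div A(\eps u)=f$ is of class $W^{2,2}$ near interior points, and near every point of a relatively open smooth part of the boundary on which it vanishes. This is the classical difference quotient theorem. Indeed, $(\Div u)\Id-(\nabla u)^T$ is divergence free, so $A$ may be replaced by
\[
G\mapsto A\big(\tfrac12(G+G^T)\big)+\lambda\big((\tr G)\Id-G^T\big).
\]
For small $\lambda>0$ this map is Lipschitz and strongly monotone on all of $\R^{n\times n}$. We use this regularity only qualitatively.

\section{Global regularity}\label{sec:global}

Both regularity theorems follow from the next estimate for smooth data.

\begin{proposition}\label{pro:key}
Let $\Omega$ and $\phi$ be as in Theorem~\ref{thm:orlicz}. There are $c>0$ and $\zeta_{ijkl}\in C_c^\infty(\R^n)$, depending only on $\Omega$ and $p^\pm$, such that for $f\in C_c^\infty(\Omega)$ the solution of \eqref{eq:orlicz} satisfies $V=V(\eps u)\in W^{1,2}(\Omega)$ and
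\begin{align}
\int_\Omega|\nabla V|^2\dd x&\le c\int_\Omega|V|^2\dd x+c\int_\Omega\frac{|f|^2}{\mu(|\eps u|)}\dd x&&\text{if }p^+=2,\label{eq:key1}\\
\int_\Omega|\nabla V|^2\dd x&\le c\int_\Omega|V|^2\dd x+\int_\Omega\partial_k(\zeta_{ijkl}f_l)\,\eps_{ij}u\dd x&&\text{if }p^+>2.\label{eq:key2}
\end{align}
\end{proposition}

The last term of \eqref{eq:key2} is bilinear in $f$ and $\eps u$, which will allow us to reach the critical space by duality. We first prove inequalities for regular $\phi$ and smooth boundaries. Then we approximate the domain, and finally $\phi$.

\subsection{Nearly flat boundaries}

\begin{lemma}\label{lem:flat}
There are $\kappa\in(0,\frac12]$, $c>0$ and a linear map $L:\R^{n\times n\times n}\to\R^n$, all depending only on $n$ and $p^\pm$, with the following property. Let $\phi$ be regular. Let $a\in C^\infty(\overline{B_R'})$ satisfy $|a|<R$, and \eqref{eq:adm} on $B_R'$. Put $U\coloneqq\{x\in Z_R:x_n>a(x')\}$ and let $0\le\eta\in C_c^\infty(Z_R)$. If $u\in W^{1,2}(U)$ vanishes on the graph of $a$ and is of class $W^{2,2}$ near $\supp\eta$, then
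\begin{equation}\label{eq:flat}
\int_U\eta^2|\nabla V|^2\dd x\le\int_U\eta^2\Div A\cdot L\nabla\eps u\dd x+c\|\nabla\eta\|_\infty^2\int_{U\cap\supp\eta}|V|^2\dd x.
\end{equation}
The same inequality holds for any open set $U$, $u\in W^{2,2}_{\mathrm{loc}}(U)$ and $0\le\eta\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
Both sides are continuous under convergence in $W^{2,2}$ near $\supp\eta$. By flattening, odd reflection and mollification, we may therefore assume that $u$ is smooth there. Set
\[
I\coloneqq\int_U\eta^2\mu|\nabla\eps u|^2\dd x,\qquad I_0\coloneqq\|\nabla\eta\|_\infty^2\int_{U\cap\supp\eta}\mu t^2\dd x.
\]
We call a term \emph{harmless} if its modulus is $\lesssim\sqrt{II_0}+I_0$. Implicit constants depend only on $n$ and $p^\pm$, and not on $\kappa$.

\emph{Step 1: A pointwise inequality.} Write $\{g,h\}_{kj}\coloneqq\partial_kg\,\partial_jh-\partial_jg\,\partial_kh$ and consider the Jacobians
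\begin{align*}
T&\coloneqq\{A_{ij},\partial_\alpha u_i\}_{\alpha j}=\partial_\alpha A:\partial_\alpha\eps u-\Div A\cdot\partial_\alpha\partial_\alpha u,\\
S&\coloneqq\{A_{\alpha\beta},\partial_\beta u_n\}_{\alpha n}=\partial_\alpha A_{\alpha\beta}\,\partial_\beta\eps_{nn}u-\partial_nA_{\alpha\beta}\,\partial_\alpha\partial_\beta u_n.
\end{align*}
The normal derivative is split as in \cite{SS97,BD23}. Let $\gamma_\alpha\coloneqq2\eps_{\alpha n}u$ and $\gamma_n\coloneqq\eps_{nn}u$. By \eqref{eq:second},
\begin{align*}
\partial_nA:\partial_n\eps u&=\partial_nA_{in}\,\partial_n\gamma_i+\partial_nA_{\alpha\beta}\big(2\partial_\alpha\eps_{\beta n}u-\partial_\alpha\partial_\beta u_n\big)\\
&=\Div A\cdot\partial_n\gamma+S\\
&\quad-\partial_\alpha A_{i\alpha}\,\partial_n\gamma_i+2\partial_nA_{\alpha\beta}\,\partial_\alpha\eps_{\beta n}u-\partial_\alpha A_{\alpha\beta}\,\partial_\beta\eps_{nn}u.
\end{align*}
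The last line is $\lesssim\mu|\nabla\eps u|\sum_\alpha|\partial_\alpha\eps u|$. By \eqref{eq:chain} and Young's inequality there is $\Lambda=\Lambda(n,p^\pm)\ge1$ with
\begin{equation}\label{eq:pointwise}
\tfrac12(p^--1)\mu|\nabla\eps u|^2\le\Div A\cdot(\Lambda\partial_\alpha\partial_\alpha u+\partial_n\gamma)+\Lambda T+S.
\end{equation}

\emph{Step 2: The boundary terms.} Let $z\coloneqq\nabla a$, $a_{\alpha\beta}\coloneqq\partial_\alpha\partial_\beta a$, $N\coloneqq(-z,1)$ and $\td_j\coloneqq\partial_j-N_j\partial_n$. Then $\td_n=0$, and $\td_\alpha g$ is the derivative of $g(x',a(x'))$ with respect to $x_\alpha$. In integrals over $B'_R$, functions are evaluated on the graph. For Lipschitz $g$ and smooth $h$, the divergence theorem gives
\begin{equation}\label{eq:jac}
\int_U\eta^2\{g,h\}_{kj}\dd x=\int_{B_R'}\eta^2g\,(N_j\td_k-N_k\td_j)h\dd x'-\int_Ug\{\eta^2,h\}_{kj}\dd x.
\end{equation}
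The last term is harmless if $|g|\lesssim\mu t$ and $h$ is an entry of $\nabla u$.

On the graph we have $\nabla u=b\otimes N$ with $b\coloneqq\partial_nu$. Hence $\partial_\alpha u=-z_\alpha b$, $AN\cdot b=\mu t^2$, and
\[
\td_\alpha\phi(t)=A:\td_\alpha(b\otimes N)=AN\cdot\td_\alpha b-(Ab)_\beta a_{\alpha\beta}.
\]
Put $P\coloneqq\mu t^2-\phi(t)$. Up to the factor $\eta^2$, the boundary integrand that \eqref{eq:jac} assigns to $T$ is
\begin{multline*}
-AN\cdot\td_\alpha(z_\alpha b)-z_\alpha A_{i\beta}\td_\beta(z_\alpha b_i)\\
=-Pa_{\alpha\alpha}-2z_\alpha(Ab)_\beta a_{\alpha\beta}-|z|^2A_{i\beta}\td_\beta b_i-\td_\alpha(z_\alpha\phi(t)).
\end{multline*}
On the graph, $A_{\alpha\beta}=-\mu Y_{\alpha\beta}$ with $Y_{\alpha\beta}\coloneqq\frac12(z_\alpha b_\beta+z_\beta b_\alpha)$. So the integrand assigned to $S$ is
\[
-A_{\alpha\beta}\td_\alpha(z_\beta b_n)=\mu b_nY_{\alpha\beta}a_{\alpha\beta}+\mu(Yz)_\beta\td_\beta b_n.
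\]
The contribution of $\td_\alpha(z_\alpha\phi(t))$ is harmless. Indeed, after integration by parts it is bounded by a multiple of
\[
\|\nabla\eta\|_\infty\int_{B_R'}\eta\phi(t)\dd x'\le\|\nabla\eta\|_\infty\int_U|\partial_n(\eta\phi(t))|\dd x\lesssim I_0+\sqrt{II_0}.
\]
Thus, up to harmless terms, $\int_U\eta^2(\Lambda T+S)\dd x$ equals
\begin{equation}\label{eq:two}
-\int_{B_R'}\eta^2M_{\alpha\beta}a_{\alpha\beta}\dd x'-\int_{B_R'}\eta^2F_{i\beta}\td_\beta\partial_nu_i\dd x',
\end{equation}
where
\begin{equation}\label{eq:MF}
\begin{aligned}
M_{\alpha\beta}&\coloneqq\Lambda P\delta_{\alpha\beta}+\Lambda\big(z_\alpha(Ab)_\beta+z_\beta(Ab)_\alpha\big)-\mu b_nY_{\alpha\beta},\\
F_{i\beta}&\coloneqq\Lambda|z|^2A_{i\beta}-\delta_{in}\mu(Yz)_\beta.
\end{aligned}
\end{equation}

\emph{Step 3: Extension to the interior.} We extend both $b$ and the slope $z$ as functions of $\nabla u$. On the set $\{t>0\}$ let
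\[
b\coloneqq\Pi_{2t}(\partial_nu),\qquad z\coloneqq\Pi_\kappa\bigg(\frac{-(b\cdot\partial_\alpha u)_{\alpha=1}^{n-1}}{|b|^2\vee\frac12|\nabla u|^2}\bigg).
\]
On the graph we have $|\partial_nu|^2\le2t^2$, $|\nabla u|^2\le2|\partial_nu|^2$ and $|\nabla a|\le\kappa$, so these formulas return $\partial_nu$ and $\nabla a$ there. As a function of the matrix $\nabla u$, $b$ is Lipschitz, and $z$ is $0$-homogeneous and Lipschitz on the unit sphere, uniformly in $\kappa$. Since $t\le|\nabla u|$, \eqref{eq:second} gives
\[
|b|\le2t,\qquad|z|\le\kappa,\qquad|\nabla b|+t|\nabla z|\lesssim|\nabla\eps u|.
\]
Define $Y$, $M$ and $F$ on $\{t>0\}$ by the same formulas as before, and by zero on $\{t=0\}$. We have $t|\nabla\mu|\lesssim\mu|\nabla\eps u|$, and $P\eqsim\mu t^2$ by \eqref{eq:phi}. Since $F$ is quadratic in $z$, \eqref{eq:MF} yields
\begin{gather*}
|F|\lesssim\mu t,\qquad|\nabla F|\lesssim\kappa\mu|\nabla\eps u|,\\
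|M-\Lambda P\,\Id|\lesssim\kappa\mu t^2,\qquad|\nabla M|\lesssim\mu t|\nabla\eps u|.
\end{gather*}
For small $\kappa$, all eigenvalues of the symmetric matrix $M$ are comparable to $\mu t^2$. Its square root $m$ then satisfies $|m|^2\lesssim\mu t^2$ and $|\nabla m|^2\lesssim\mu|\nabla\eps u|^2$. The functions $F$ and $m$ are continuous, vanish on $\{t=0\}$ and have bounded gradients elsewhere. Hence they are Lipschitz near $\supp\eta$.

\emph{Step 4: Absorption.} Use \eqref{eq:jac} with $g=F_{i\beta}$, $h=\partial_nu_i$ and $(k,j)=(\beta,n)$. It shows that the second term in \eqref{eq:two} is at most $c\kappa I$ plus a harmless term. For the first term we apply \eqref{eq:adm}, which extends to Lipschitz $\psi$ by mollification, to the columns of $\eta m$. With the trace inequality we obtain
\[
-\int_{B_R'}\eta^2M_{\alpha\beta}a_{\alpha\beta}\dd x'\le\kappa[\eta m]^2\lesssim\kappa\int_U|\nabla(\eta m)|^2\dd x\lesssim\kappa(I+I_0).
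\]
Now \eqref{eq:pointwise} gives
\[
\tfrac12(p^--1)I\le\int_U\eta^2\Div A\cdot(\Lambda\partial_\alpha\partial_\alpha u+\partial_n\gamma)\dd x+c\kappa I+c\big(\sqrt{II_0}+I_0\big).
\]
By \eqref{eq:second}, $\Lambda\partial_\alpha\partial_\alpha u+\partial_n\gamma$ is a linear function of $\nabla\eps u$. Fixing $\kappa$ small and using Young's inequality and \eqref{eq:chain}, we arrive at \eqref{eq:flat}. In the interior case there are no boundary integrals, and \eqref{eq:pointwise} and \eqref{eq:jac} suffice.
\end{proof}

From now on, $\kappa$ is the constant of Lemma~\ref{lem:flat}.

\subsection{Convex domains}

\begin{lemma}\label{lem:convex}
Let $\Omega$ be bounded, smooth and convex, let $\phi$ be regular, and let $u\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$. Then, with $c=c(n)$,
\begin{align}
\int_\Omega|\nabla V|^2\dd x&\le c\int_\Omega\frac{|\Div A|^2}\mu\dd x&&\text{under \textup{(H2)}},\label{eq:cvx1}\\
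\int_\Omega|\nabla V|^2\dd x&\le c\int_\Omega\Div A\cdot\Div\eps u\dd x&&\text{under \textup{(H3)}}.\label{eq:cvx2}
\end{align}
\end{lemma}

\begin{proof}
By density we may assume $u\in C^\infty(\overline\Omega)$. Set
\[
d\coloneqq\Div u,\quad D\coloneqq\Div\eps u,\quad W\coloneqq\nabla u-\eps u,\quad w\coloneqq|W|,\quad E\coloneqq\frac{\eps u}t,\quad\xi\coloneqq\nabla t.
\]
Since $\nabla^2u=0$ almost everywhere on $\{t=0\}$, pointwise estimates are needed only where $t>0$. There we write $\partial_j\eps_{ik}u=\xi_jE_{ik}+K_{jik}$. Then
\begin{equation}\label{eq:algebra}
\begin{gathered}
|\nabla\eps u|^2=|\xi|^2+|K|^2,\qquad\Div A=\mu(D+\theta E\xi),\\
\Div W=D-\nabla d,\qquad\Delta u=2D-\nabla d.
\end{gathered}
\end{equation}
If a tensor $H$ is symmetric in its last two indices, then
\[
\sum_{i,j,k}(H_{jik}-H_{ijk})^2=3|H|^2-\frac13\sum_{i,j,k}(H_{ijk}+H_{jki}+H_{kij})^2\le3|H|^2.
\]
Where $w>0$ let $\widehat W\coloneqq W/w$. This matrix is skew, so $\|\widehat W\|\le1/\sqrt2$. From $\partial_kW_{ij}=\partial_j\eps_{ik}u-\partial_i\eps_{jk}u$ we obtain, with $\sigma\coloneqq\sqrt{3/2}$,
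\begin{equation}\label{eq:w}
|\widehat W\nabla w|\le\sigma|\nabla\eps u|,\qquad|\widehat W\nabla w-2\widehat WE\widehat W\xi|\le\sigma|K|.
\end{equation}

\emph{Step 1: The boundary term.} Let $\nu$ be the outer normal and $\partial_j^\tau\coloneqq\partial_j-\nu_j\partial_\nu$. By convexity, the second fundamental form $\mathcal B=(\partial^\tau_j\nu_i)$ is positive semidefinite. On $\partial\Omega$ we have $\nabla u=b\otimes\nu$, where $b=b_\tau+d\nu$ with $b_\tau$ tangential. Consequently
\begin{equation}\label{eq:bdry}
W\nu=\tfrac12b_\tau\qquad\text{and}\qquad t^2=d^2+w^2\qquad\text{on }\partial\Omega.
\end{equation}
As in the classical identity for the Laplacian \cite[Chapter~3]{Gri85}, we integrate $\partial_j(\partial_kA_{ij}\partial_ku_i)-\partial_k(\partial_jA_{ij}\partial_ku_i)$ over $\Omega$ and find
\[
\int_\Omega\partial_kA:\partial_k\eps u-\Div A\cdot\Delta u\dd x=-\int_{\partial\Omega}b_i\,\partial_j^\tau A_{ij}\dd S.
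\]
Since $2A_{ij}=\mu(b_i\nu_j+\nu_ib_j)$ on $\partial\Omega$,
\[
2b_i\,\partial_j^\tau A_{ij}=\mu(|b|^2+d^2)\tr\mathcal B+\mu\,\mathcal Bb_\tau\cdot b_\tau+d\Div_\tau(\mu b_\tau).
\]
We drop the first two terms, which are non-negative, and integrate the third by parts on $\partial\Omega$. This gives
\begin{equation}\label{eq:basic}
\int_\Omega\mu\big(|\nabla\eps u|^2+\theta|\xi|^2\big)\dd x\le\int_\Omega\Div A\cdot\Delta u\dd x+J,
\end{equation}
where $J\coloneqq\int_{\partial\Omega}\mu\,W\nu\cdot\nabla d\dd S$. To treat $J$ we use that
\begin{equation}\label{eq:skew}
\int_{\partial\Omega}\Xi\nu\cdot\nabla h\dd S=\int_\Omega\Div\Xi\cdot\nabla h\dd x
\end{equation}
for every skew-symmetric Lipschitz field $\Xi$ and every smooth $h$.

\emph{Step 2: Proof of \eqref{eq:cvx1}.} Here $-\frac23\le\theta\le0$. Let $s\coloneqq t\vee w$ and $\Xi\coloneqq\mu(s)W$. By \eqref{eq:bdry} we have $s=t$ on $\partial\Omega$, so $J=\int_\Omega\Div\Xi\cdot\nabla d\dd x$. Since $\mu$ is non-increasing, $\lambda\coloneqq\mu(s)/\mu(t)\in(0,1]$. By \eqref{eq:algebra},
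\[
\Div\Xi=\lambda\Div A-\lambda\mu(\nabla d+y),\qquad\text{where }y\coloneqq\theta E\xi-\theta(s)\frac{W\nabla s}s.
\]
Because $\lambda(|\nabla d|^2+y\cdot\nabla d)\ge-\frac14|y|^2$, \eqref{eq:basic} implies
\begin{equation}\label{eq:sub}
\int_\Omega\mu\big(\tfrac13|\xi|^2+|K|^2-\tfrac14|y|^2\big)\dd x\le\int_\Omega\Div A\cdot(\Delta u+\lambda\nabla d)\dd x.
\end{equation}
We claim that $|y|\le\frac23(\sqrt2|\xi|+\sigma|K|)$ almost everywhere. On $\{w\le t\}$ this follows from $y=\theta(E-W/t)\xi$ and $|E-W/t|^2\le2$. On $\{w>t\}$ put $O\coloneqq\sqrt2\,\widehat W$ and $C\coloneqq\theta E+\theta(w)O^TEO$. Then $|y-C\xi|\le\frac23\sigma|K|$ by \eqref{eq:w}. For a unit vector $e$ we have $Oe\perp e$ and $|Oe|\le1$, so
\[
|Ce\cdot e|=\big|E:\big(\theta\,e\otimes e+\theta(w)\,Oe\otimes Oe\big)\big|\le\tfrac23\sqrt2.
\]
As $C$ is symmetric, the claim follows. By the Cauchy--Schwarz inequality,
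\[
\tfrac14|y|^2\le\tfrac19\big(6+\tfrac32\big)\big(\tfrac13|\xi|^2+|K|^2\big)=\tfrac56\big(\tfrac13|\xi|^2+|K|^2\big).
\]
So the left hand side of \eqref{eq:sub} is at least $\frac1{18}\int_\Omega\mu|\nabla\eps u|^2\dd x$. The right hand side is at most $c\int_\Omega|\Div A||\nabla\eps u|\dd x$, and Young's inequality gives \eqref{eq:cvx1}.

\emph{Step 3: Proof of \eqref{eq:cvx2}.} Here $0\le\theta\le\theta_n\coloneqq p_n-2\le1$. Let $\lambda\coloneqq t/(t\vee w)$ and $g\coloneqq\lambda\Pi_t(d)$. The field $gW=\Pi_t(d)\Pi_t(W)$ is Lipschitz, and by \eqref{eq:bdry} we have $g=d$ on $\partial\Omega$. The function $\mu(t)$ is smooth on $\overline\Omega$, since $\phi$ is regular. Hence \eqref{eq:skew} gives
\begin{align*}
J&=\int_{\partial\Omega}W\nu\cdot\nabla(\mu d)-gW\nu\cdot\nabla\mu\dd S\\
&=\int_\Omega\Div W\cdot\big(\mu\nabla d+(d-g)\nabla\mu\big)-W\nabla g\cdot\nabla\mu\dd x.
\end{align*}
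We have $\nabla\mu=\mu\theta\xi/t$ and $W\xi\cdot\xi=0$, so multiples of $\xi$ in $\nabla g$ do not contribute. With $\widetilde W\coloneqq\mathbf 1_{\{|d|\le t\}}\lambda W/t$, which satisfies $|\widetilde W|\le1$, we get
\[
W\nabla g\cdot\nabla\mu=\mu\theta\Big(\widetilde W\nabla d-\mathbf 1_{\{w>t\}}\frac gt\widehat W\nabla w\Big)\cdot\xi.
\]
Insert this into \eqref{eq:basic} and add $\int_\Omega\Div A\cdot(\nabla d+D)\dd x$ to both sides. With $\chi\coloneqq(d-g)/t$ and \eqref{eq:algebra}, the result is $\int_\Omega\mu\mathcal Q\dd x\le3\int_\Omega\Div A\cdot D\dd x$, where
\begin{align*}
\mathcal Q\coloneqq{}&|\nabla\eps u|^2+\theta|\xi|^2+|\nabla d|^2+\theta\nabla d\cdot(E-\widetilde W+\chi\Id)\xi\\
&+|D|^2+\theta D\cdot(E-\chi\Id)\xi-\theta\mathbf 1_{\{w>t\}}\frac gt\widehat W\nabla w\cdot\xi.
\end{align*}
It remains to show $\mathcal Q\ge c(n)|\nabla\eps u|^2$ with $c(n)>0$.

Put $\gamma\coloneqq|g|/t\in[0,1]$ and $\tau\coloneqq|\tr E|\le\sqrt n$, so that $|\chi|=\tau-\gamma$. Then
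\[
|(E-\widetilde W+\chi\Id)\xi|^2+|(E-\chi\Id)\xi|^2=|(E-\widetilde W)\xi|^2+|E\xi|^2+2\chi^2|\xi|^2\le B|\xi|^2,
\]
where
\[
B\coloneqq\begin{cases}3+2(1-\gamma)^2&\text{if }\tau\le1,\\2\|E\|^2+2(\tau-\gamma)^2&\text{if }\tau>1.\end{cases}
\]
We complete the squares in $\nabla d$ and $D$. For the last term of $\mathcal Q$ we use \eqref{eq:w} and $|\nabla\eps u||\xi|\le|\xi|^2+\frac12|K|^2$. This yields
\[
\mathcal Q\ge\big(1-\tfrac\sigma2\big)|K|^2+\Psi|\xi|^2,\qquad\Psi\coloneqq1+\theta-\sigma\theta\gamma-\tfrac14\theta^2B.
\]
For fixed $E$, the function $\Psi$ is concave in each of $\theta$ and $\gamma$, and it equals $1$ at $\theta=0$. So it suffices to bound it from below for $\theta=\theta_n$ and $\gamma\in\{0,1\}$.
\begin{itemize}
\item If $\tau\le1$, then $\Psi\ge\frac34$ for $\gamma=0$, and $\Psi\ge\frac54-\sigma>0$ for $\gamma=1$.
\item Let $\tau>1$ and $\gamma=0$. The equalities $\|E\|=1$ and $\tau=\sqrt n$ exclude each other. By compactness, $\|E\|^2+\tau^2\le n+1-c_n$ with $c_n>0$. Hence
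\[
\Psi\ge\big(1-\tfrac{n-1}2\theta_n^2\big)+(\theta_n-\theta_n^2)+\tfrac12c_n\theta_n^2\ge\tfrac12c_n\theta_n^2.
\]
\item Let $\tau>1$ and $\gamma=1$. Then $\Psi\ge1-(\sigma-1)\theta_n-\frac12\theta_n^2\big(1+(\sqrt n-1)^2\big)$. For $n\le3$ this is at least $\sqrt3-\frac12-\sigma>0$. For $n\ge4$ it equals
\[
\theta_n\bigg(\frac{2\sqrt n-3}{\sqrt{2(n-1)}}+1-\sigma\bigg)\ge\theta_n\Big(\frac1{2\sqrt2}+1-\sigma\Big)>0.
\]
\end{itemize}
This proves \eqref{eq:cvx2}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition~\ref{pro:key}]
We extend $u$ and $f$ by zero outside $\Omega$.

\emph{Step 1: Regular $\phi$ under \textup{(H1)}.} Take a chart as in Definition~\ref{def:adm}. Let $\rho_h\ge0$ be a standard mollifier, and for small $h$ put $a_h\coloneqq a*\rho_h-h$ on $\overline{B_R'}$. Then $a-2h\le a_h\le a$. Since $[\,\cdot\,]$ is translation invariant, $a_h$ satisfies \eqref{eq:adm} on $B_R'$. The set $U_h\coloneqq\{x\in Z_R:x_n>a_h(x')\}$ contains $U\coloneqq\Omega\cap Z_R$.

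Let $u_h=u+v_h$ with $v_h\in W^{1,2}_0(U_h)$ solve $-\Div A(\eps u_h)=f$ in $U_h$. By strong monotonicity and Korn's inequality,
\[
c(\phi)\|\nabla v_h\|_{L^2}^2\le\int_{Z_R}f\cdot v_h-A(\eps u):\eps v_h\dd x.
\]
So $v_h$ is bounded in $W^{1,2}_0(Z_R)$. Every weak limit point as $h\to0$ vanishes outside the Lipschitz domain $U$, and hence lies in $W^{1,2}_0(U)$. By the equation for $u$, the right hand side tends to zero. Thus $u_h\to u$ in $W^{1,2}(Z_R)$.

The function $u_h$ vanishes on the graph of $a_h$. By Section~\ref{sec:regular}, Lemma~\ref{lem:flat} applies to it. The first term on the right of \eqref{eq:flat} is $-\int\eta^2f\cdot L\nabla\eps u_h\dd x$. Since $\eta^2f\in C_c^\infty(U)$, we can integrate it by parts and let $h\to0$, using lower semicontinuity on the left.

Now cover $\overline\Omega$ by finitely many open sets, on each of which some boundary or interior cut-off function $\eta$ equals $1$. The system is invariant under rigid changes of coordinates. Summing the local estimates gives $V\in W^{1,2}(\Omega)$ and the inequality in \eqref{eq:key2}, for any $p^+$. Its last term equals
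\[
-\int_\Omega\zeta_{ijkl}f_l\,\partial_k\eps_{ij}u\dd x\lesssim\int_\Omega\mu^{-1/2}|f||\nabla V|\dd x,
\]
so \eqref{eq:key1} follows as well.

\emph{Step 2: Regular $\phi$ under \textup{(H2)} or \textup{(H3)}.} Exhaust $\Omega$ by an increasing sequence of smooth convex domains $\Omega_j\supset\supp f$. The solutions $u_j\in W^{1,2}_0(\Omega_j)$ lie in $W^{2,2}(\Omega_j)$. They converge to $u$ in $W^{1,2}_0(\Omega)$ by C\'ea's lemma, since $\bigcup_jW^{1,2}_0(\Omega_j)$ is dense. We apply Lemma~\ref{lem:convex} to $u_j$, write the right hand side of \eqref{eq:cvx2} as $c\int\nabla f:\eps u_j\dd x$, and let $j\to\infty$.

\emph{Step 3: General $\phi$.} Let $\phi_k$ be the regular N-functions from Lemma~\ref{lem:approx}, and let $u_k$ be the corresponding solutions. By \eqref{eq:muk}, uniformly in $k$,
\begin{equation}\label{eq:uniform}
|Q|^{p^-}+|A_k(Q)|^{(p^+)'}\le c(\phi)\big(1+|V_k(Q)|^2\big).
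\end{equation}
Since $\|V_k(\eps u_k)\|_{L^2}^2=\int_\Omega f\cdot u_k\dd x\le c(f)\|\eps u_k\|_{L^{p^-}}$, the sequence $u_k$ is bounded in $W^{1,p^-}_0(\Omega)$ and $V_k(\eps u_k)$ is bounded in $L^2(\Omega)$. If $p^+=2$, then $1/\mu_k(t)\le c(\phi)(1+t)$, so $1/\mu_k(|\eps u_k|)$ is bounded in $L^{p^-}(\Omega)$. Steps 1 and 2 therefore bound $V_k(\eps u_k)$ in $W^{1,2}(\Omega)$.

Along a subsequence, $u_k\rightharpoonup v$ in $W^{1,p^-}_0(\Omega)$, and $V_k(\eps u_k)$ converges weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere. By Lemma~\ref{lem:approx}, $\eps u_k$ converges almost everywhere too, necessarily to $\eps v$. So the limit of $V_k(\eps u_k)$ is $V(\eps v)$. By \eqref{eq:uniform} and Vitali's theorem, $A_k(\eps u_k)\to A(\eps v)$ in $L^1$, and hence $-\Div A(\eps v)=f$.

We have $\eps v\in L^\phi(\Omega)$. Applying \eqref{eq:korn} on a large ball to mollifications of $v$ shows $\nabla v\in L^\phi$. As $\Omega$ is Lipschitz, $v\in W^{1,\phi}_0(\Omega)$, and so $v=u$. Finally, the right hand sides of \eqref{eq:key1} and \eqref{eq:key2} converge by Vitali's theorem, and the left hand sides are lower semicontinuous.
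\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
Let $p^+=2$. Writing $|f|=\phi'(s)$ and using that $\mu$ is non-increasing, we find
\[
\frac{|f|^2}{\mu(t)}\le\frac{\phi'(s\vee t)^2}{\mu(s\vee t)}\eqsim\phi(s\vee t)\lesssim\phi^*(|f|)+\phi(t).
\]
For $f\in C_c^\infty(\Omega)$ the claim now follows from \eqref{eq:key1} and \eqref{eq:energy}. It extends to $L^{\phi^*}(\Omega)$ by density and \eqref{eq:stable}.

Let $p^+>2$. By \eqref{eq:key2}, \eqref{eq:energy}, density and \eqref{eq:stable}, we have for all $f\in W^{1,\phi^*}_0(\Omega)$
\begin{equation}\label{eq:zero}
\|V(\eps u)\|_{W^{1,2}}^2\lesssim\int_\Omega\phi^*(|f|)+|\nabla f||\eps u|\dd x<\infty.
\end{equation}
For general $f\in W^{1,\phi^*}(\Omega)$, apply this to $f_h\coloneqq\big(1\wedge h^{-1}\dist(\cdot,\partial\Omega)\big)f$ and its solution $u_h$. Let $\mathcal F$ denote the integral in \eqref{eq:main}. We have $|\nabla f_h|\le|\nabla f|+h^{-1}\mathbf 1_{\Sigma_h}|f|$, and $\|\phi^*(|f|)\|_{W^{1,1}}\lesssim\mathcal F$ by Young's inequality. So \eqref{eq:zero}, \eqref{eq:energy} and \eqref{eq:strip} give, for every $\lambda>0$,
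\begin{align*}
\|V(\eps u_h)\|_{W^{1,2}}^2&\lesssim\mathcal F+\frac1h\int_{\Sigma_h}c_\lambda\phi^*(|f|)+\lambda|V(\eps u_h)|^2\dd x\\
&\lesssim(1+c_\lambda)\mathcal F+\lambda\|V(\eps u_h)\|_{W^{1,2}}^2.
\end{align*}
We absorb the last term and let $h\to0$, using \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
By Lemma~\ref{lem:adm}, one of (H1)--(H3) holds, and we use nothing else about $\Omega$. The space $X_p$ embeds into $W^{-1,p'}(\Omega)$. For $p>2$ we have $1-\frac2p<\frac1{p'}$. Hence $C_c^\infty(\Omega)$ is dense in $X_p$, and extension by zero is bounded from $X_p$ to $W^{1-2/p,p'}(\R^n)$, see \cite[Section~1.4]{Gri85}. By \eqref{eq:stable} we may assume $f\in C_c^\infty(\Omega)$ for every $p$. Let $t=|\eps u|$ and $\mathcal N\coloneqq\|V(\eps u)\|_{W^{1,2}(\Omega)}<\infty$.

Let $p\le2$ and $X_p=L^q(\Omega)$. Put $g\coloneqq\delta^{p/2}+|V(\eps u)|$. Then $1/\mu(t)\lesssim g^{2(2-p)/p}$ and $t\lesssim|V(\eps u)|\,g^{(2-p)/p}$. We have $\frac1q+\frac{2-p}{pr}=\frac12$ with $r=\frac{2n}{n-2}$ if $n\ge3$, and with some $r<\infty$ if $n=2$. H\"older's and Sobolev's inequalities give
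\[
\int_\Omega\frac{|f|^2}{\mu(t)}\dd x\lesssim\mathcal K^2,\qquad\int_\Omega|V(\eps u)|^2\dd x\lesssim\|f\|_{X_p}\|t\|_{L^p}\lesssim\mathcal K\mathcal N,
\]
where $\mathcal K\coloneqq\|f\|_{X_p}(\delta^{p/2}+\mathcal N)^{(2-p)/p}$. So \eqref{eq:key1} implies $\mathcal N\lesssim\mathcal K$. Distinguishing $\mathcal N\ge\delta^{p/2}$ and $\mathcal N<\delta^{p/2}$ gives the claim.

Let $p>2$. Extend $V(\eps u)$ to $v\in W^{1,2}(\R^n)$ with norm $\lesssim\mathcal N$. By \eqref{eq:mono} and $|V(P)|+|V(Q)|\le(\delta+|P|+|Q|)^{p/2}$, we have
\[
|P|^p\le|V(P)|^2,\qquad|P-Q|^p\lesssim\frac{|V(P)-V(Q)|^p}{(|V(P)|+|V(Q)|)^{p-2}}.
\]
Lemma~\ref{lem:frac} shows that the extension $V^{-1}(v)$ of $\eps u$ has norm $\lesssim\mathcal N^{2/p}$ in $W^{2/p,p}(\R^n)$. The derivative $\partial_k$ maps $W^{2/p,p}(\R^n)$ boundedly into the dual of $W^{1-2/p,p'}(\R^n)$. Therefore \eqref{eq:key2} and $\int_\Omega|V(\eps u)|^2\dd x=\int_\Omega f\cdot u\dd x$ yield $\mathcal N^2\lesssim\|f\|_{X_p}\mathcal N^{2/p}$. This is the claim.
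\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{The boundary}

The idea is that natural regularity forces the boundary to be flat to a certain order wherever the trace of $V(\eps u)$ is non-zero. The argument works for every uniformly convex $\phi$. For $y\in\R^{n-1}$ let $Q_r(y)\coloneqq y+(-r,r)^{n-1}$ and
\[
\beta_g(y,r)\coloneqq\inf_{\ell\text{ affine}}\mean{|g-\ell|}_{Q_r(y)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
\emph{Step 1: The domain.} The quotient $\omega(r)/r$ is non-increasing, and it is unbounded as $r\to0$. We discretize $\omega$ in the manner of Oskolkov \cite{Osk77}. Fix a large $K$, let $r_0=1$, and write $\omega_k\coloneqq\omega(r_k)$. Let $r_{k+1}$ be the largest $r$ with
\[
\omega(r)\le\omega_k/K\qquad\text{and}\qquad\omega(r)/r\ge K\omega_k/r_k.
\]
Then $r_{k+1}\le r_k/K^2$, and one of the two conditions is an equality at $r_{k+1}$. In either case
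\[
\int_{r_{k+1}}^{r_k}\frac{\omega(r)^2}{r^2}\dd r\le K^2\Big(\frac{\omega_k^2}{r_k}+\frac{\omega_{k+1}^2}{r_{k+1}}\Big),
\]
so $\sum_k\omega_k^2/r_k=\infty$. Define $G(y)\coloneqq\sum_k\omega_kr_k\cos(y_1/r_k)$. For $r_{k+1}\le|h|\le r_k$,
\[
|\nabla G(y+h)-\nabla G(y)|\le2|h|\omega_k/r_k+4\omega_{k+1}\le6\omega(|h|).
\]
On $Q_{r_k}(y)$, the terms with index below $k$ differ in total from an affine function by at most $\omega_kr_k/(K-1)$. The sum of those with index above $k$ is bounded by the same quantity. For the $k$-th term, $\beta(y,r_k)\ge c_0\omega_kr_k$, with $c_0>0$ independent of $y$, $k$ and $K$ by scaling and periodicity. For large $K$ we conclude that $\beta_G(y,r_k)\ge\frac12c_0\omega_kr_k$ for all $y$ and $k$.

For small $\lambda>0$, the set $\Omega\coloneqq\{x:|x|^2<1+\lambda G(x')\}$ is a bounded $C^{1,\omega}$-domain. Up to a null set, its boundary consists of the graphs of $\pm a$, where $a(y)\coloneqq-(1+\lambda G(y)-|y|^2)^{1/2}$ on the open set where the radicand is positive. Since $\lambda G=a^2+|y|^2-1$ and $a$ is locally Lipschitz, we have $\beta_G(y,r)\le c(y)(\beta_a(y,r)+r^2)$ for small $r$. Therefore
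\begin{equation}\label{eq:rough}
\sum_{k\text{ large}}\frac{\beta_a(y,r_k)^2}{r_k^3}=\infty\qquad\text{for every such }y.
\end{equation}

\emph{Step 2: The trace of $V(\eps u)$ vanishes.} Suppose that $V(\eps u)\in W^{1,2}(\Omega)$, and extend it to $v\in W^{1,2}(\R^n)$ with symmetric values. Let $\mathcal M$ be the maximal operator, fix $\frac{2n}{n+2}<s<2$, and put $g\coloneqq\mathcal M(|\nabla v|^s)^{1/s}\in L^2(\R^n)$. For almost every $y$, the point $x=(y,a(y))$ satisfies $\int_0^1g(x+\varrho e_n)^2\dd\varrho<\infty$, and $\mean{v}_{B_r(x)}$ converges to the trace of $v$ at $x$ as $r\to0$. Suppose that the trace is non-zero at such a point. From here on, constants may depend on $x$, $u$ and $\phi$, but not on $k$.

For large $k$ the sets
\[
U_k\coloneqq\{(y',a(y')+\varrho):y'\in Q_{r_k}(y),\ 0<\varrho<r_k\}
\]
are uniformly bi-Lipschitz images of cubes. They lie in $\Omega\cap B_k$, where $B_k\coloneqq B_{Cr_k}(x)$ with a suitable $C\ge1$. Let $o_k^2\coloneqq\mean{|v-\mean v_{B_k}|^2}_{B_k}$. The Sobolev--Poincar\'e inequality gives $o_k\lesssim r_kg(x+\varrho e_n)$ for $r_k/2<\varrho<r_k$. Hence
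\begin{equation}\label{eq:osc}
\sum_k\frac{o_k^2}{r_k}\lesssim\int_0^1g(x+\varrho e_n)^2\dd\varrho<\infty.
\end{equation}
In particular $o_k\to0$. The matrices $P_k\coloneqq V^{-1}(\mean v_{B_k})$ converge to a non-zero limit. So \eqref{eq:mono} gives $|V(Q)-V(P_k)|^2\gtrsim|Q-P_k|^2\wedge|Q-P_k|^{p^-}$ for all $Q$, and
\[
\mean{|\eps u-P_k|^{p^-}}_{U_k}^{1/p^-}\lesssim o_k+o_k^{2/p^-}\lesssim o_k.
\]
We apply \eqref{eq:korn2} and the Poincar\'e and trace inequalities on $U_k$, and use that $u=0$ on the graph. This gives affine maps $\ell_k:\R^n\to\R^n$ with $\eps\ell_k=P_k$ and
\begin{equation}\label{eq:affine}
\mean{|\ell_k(\cdot,a(\cdot))|}_{Q_{r_k}(y)}\lesssim r_ko_k.
\end{equation}
Since $|a-a(y)|\lesssim r_k$ on $Q_{r_k}(y)$, this implies $|\partial_\alpha\ell_k|\lesssim o_k+|\partial_n\ell_k|$. As $|\nabla\ell_k|\ge|P_k|\gtrsim1$, we get $|\partial_n\ell_k|\gtrsim1$ for large $k$. The scalar product of $\ell_k(\cdot,a(\cdot))$ with $\partial_n\ell_k/|\partial_n\ell_k|^2$ is $a$ plus an affine function. So \eqref{eq:affine} gives $\beta_a(y,r_k)\lesssim r_ko_k$, and \eqref{eq:osc} contradicts \eqref{eq:rough}. The graph of $-a$ is treated by reflection. Hence $V(\eps u)\in W^{1,2}_0(\Omega)$.

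\emph{Step 3: Balance of forces.} For every $t_0>0$ we have $|A(Q)|\le\phi'(t_0)+|V(Q)|^2/t_0$. We test the system with $\big(1\wedge h^{-1}\dist(\cdot,\partial\Omega)\big)e$ for unit vectors $e$, and use the remark after \eqref{eq:strip}. This gives
\[
\Big|\int_\Omega f\dd x\Big|\le\limsup_{h\to0}\frac1h\int_{\Sigma_h}|A(\eps u)|\dd x\lesssim\phi'(t_0).
\]
Letting $t_0\to0$ shows that $\int_\Omega f\dd x=0$.
\end{proof}

\subsection{The right hand side}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Let $\chi(x)\coloneqq\exp(-1/(1-|x|^2))$ in the unit ball and $\chi\coloneqq0$ outside, and put $v(x)\coloneqq\chi(x)x$. In the ball,
\[
\eps v=\chi\,\big(\Id-2(1-|x|^2)^{-2}x\otimes x\big),
\]
and the matrix in brackets has norm at least $1$. Hence $V(\eps v)$ and $g\coloneqq-\Div A(\eps v)$ are smooth on $\R^n$. Choose disjoint balls $B_{r_k}(x_k)$ with $r_k=c\,2^{-k}$ in a compact subset of $\Omega$, and set
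\[
u\coloneqq\sum_kr_k^{1+\frac{2-n}p}\,v\Big(\frac{\cdot-x_k}{r_k}\Big),\qquad f\coloneqq\sum_kr_k^{\frac{2-n}{p'}-1}\,g\Big(\frac{\cdot-x_k}{r_k}\Big).
\]
Then $\int|\nabla u|^p\dd x\eqsim\sum_kr_k^2<\infty$, and $u$ is the weak solution for $f$. Every ball contributes the same positive amount to $\int|\nabla V(\eps u)|^2\dd x$, so $V(\eps u)\notin W^{1,2}_{\mathrm{loc}}(\Omega)$.

For $0\le s<1$ and $q\ge1$, the $k$-th term of $f$ has $W^{s,q}$-norm $\lesssim r_k^{\varsigma}$, where $\varsigma=\frac{2-n}{p'}-1-s+\frac nq$. This exponent is positive if $q=p'$ and $s<1-\frac2p$. It is also positive if $s=0$ and $q<q_p$.

Finally, let $n=2$ and $p<2$. After translation and scaling, $\overline{B_1(0)}\subset\Omega$. Take $u\coloneqq l^{1/p}v$ with $l(x)\coloneqq\log(e/|x|)$. As before, $f\coloneqq-\Div A(\eps u)$ is smooth away from the origin. Near the origin, $|\eps u|\eqsim l^{1/p}$ and $|\nabla\eps u|\eqsim l^{1/p-1}/|x|$. So $|f|^2\lesssim l^{-2/p}|x|^{-2}$ is integrable, whereas $|\nabla V(\eps u)|^2\eqsim l^{-1}|x|^{-2}$ is not.
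\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Regularized N-functions}

The following is a smooth variant of the truncation from \cite{DFTW20}, which is also used in \cite{BD23}.

\begin{lemma}\label{lem:approx}
Let $\phi$ be uniformly convex with bounds $p^\pm$. There are regular $\phi_k$ with the same bounds such that $A_k\to A$, $V_k\to V$ and $V_k^{-1}\to V^{-1}$ locally uniformly, and
\begin{equation}\label{eq:muk}
c(\phi)^{-1}\big(t^{p^--2}\wedge t^{p^+-2}\big)\le\mu_k(t)\le c(\phi)\big(t^{p^--2}\vee t^{p^+-2}\big).
\end{equation}
If $p^+=2$, then also $1/\mu_k\to1/\mu$ locally uniformly on $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $s\mapsto\log\mu(e^{\Pi_k(s)})$ is Lipschitz with derivative in $[p^--2,p^+-2]$. Let $\log\mu_k(e^s)$ be its mollification at scale $1/k$, and let $\phi_k(t)\coloneqq\int_0^t\mu_k(r)r\dd r$. Then $\phi_k$ is regular with bounds $p^\pm$, and
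\[
\frac{\mu_k(t)}{\mu\big((e^{-k}\vee t)\wedge e^k\big)}\to1\qquad\text{uniformly in }t\ge0.
\]
This gives the statement on $1/\mu_k$. Integrating the bounds on $\theta_k$ from $1$ to $t$ gives \eqref{eq:muk}. The increasing bijections $t\mu_k(t)$ and $t\sqrt{\mu_k(t)}$ of $[0,\infty)$ converge pointwise to increasing bijections. Hence they and their inverses converge locally uniformly.
\end{proof}

\subsection{A fractional estimate}

For non-negative scalar functions, the next lemma is Mironescu's theorem \cite{Mir15} that $v\mapsto|v|^{2/p}$ maps $W^{1,2}$ into $W^{2/p,p}$. We include a short proof by Maz'ya's dyadic truncation.

\begin{lemma}\label{lem:frac}
Let $p>2$ and $v\in W^{1,2}(\R^n;\R^m)$. Then, with $0/0=0$,
\[
\int_{\R^n}\int_{\R^n}\frac{|v(x)-v(y)|^p}{(|v(x)|+|v(y)|)^{p-2}}\,\frac{\mathrm dx\dd y}{|x-y|^{n+2}}\le c(n,m,p)\int_{\R^n}|\nabla v|^2\dd x.
\]
\end{lemma}

\begin{proof}
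Passing to the positive and negative parts of the components only decreases the denominator. So we may assume that $v$ is scalar and non-negative. Let $v_k\coloneqq(v-2^k)_+\wedge2^k$ for $k\in\mathbb Z$. If $v(y)\le v(x)\in(2^k,2^{k+1}]$, then
\[
(v_k+v_{k-1})(x)-(v_k+v_{k-1})(y)=v(x)-\big(v(y)\vee2^{k-1}\big)\ge\tfrac12\big(v(x)-v(y)\big).
\]
The first quotient in the integral is therefore $\lesssim\sum_k2^{k(2-p)}|v_k(x)-v_k(y)|^p$. With $g_k\coloneqq\mathcal M(|\nabla v_k|)$ we have, for almost all $x$ and $y$,
\[
|v_k(x)-v_k(y)|\lesssim\big(2^k\wedge|x-y|g_k(x)\big)+\big(2^k\wedge|x-y|g_k(y)\big).
\]
Since $p>2$, we have $\int_{\R^n}(2^k\wedge|h|\lambda)^p|h|^{-n-2}\dd h=c\,2^{k(p-2)}\lambda^2$ for $\lambda\ge0$. So the double integral is
\[
\lesssim\sum_k\|g_k\|_{L^2}^2\lesssim\sum_k\|\nabla v_k\|_{L^2}^2=\|\nabla v\|_{L^2}^2.\qedhere
\]
\end{proof}

\end{document}
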